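\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Kerdock-like codes of every length]{Kerdock-Like Binary Codes of Every Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Binary code, cyclotomy, Gauss sum, Kerdock code, Sidelnikov bound.}

\begin{abstract}
We prove that for every $\rho>1/2$ there is a constant $c>0$ such that, for all $n$, there is a binary code of length $n$ with at least $cn^2$ words and all distances within $\rho\sqrt n$ of $n/2$. The value $1/2$ cannot be lowered, and the order $n^2$ is optimal when $\rho<\sqrt3/2$. Thus the Kerdock codes, whose lengths are powers of $4$, have asymptotic analogues in all lengths, including the odd powers of $2$.
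\end{abstract}

\maketitle

\section{Introduction}

A {\em binary code} of length $n$ is a subset of $\{1,-1\}^n$. The Hamming distance of two words $u,v$ is $(n-\la u,v\ra)/2$, where $\la u,v\ra$ is the usual inner product. We are concerned with the following two quantities.
\begin{enumerate}
\item $A(n,d)$ is the largest size of a binary code of length $n$ in which distinct words are at distance at least $d$.
\item $M(n,t)$ is the largest size of a binary code of length $n$ in which distinct words $u,v$ satisfy $|\la u,v\ra|\leq t\sqrt n$.
\end{enumerate}
We allow $d$ to be a real number, so that
\begin{equation}\label{AM}
A\big(n,\tfrac n2-\rho\sqrt n\big)\geq M(n,2\rho).
\end{equation}
For example, the rows of a Hadamard matrix of order $n$ show that $M(n,0)=n$. General references on binary codes and their bounds are \cite{MS,Lev}, and the range $d=n/2-\rho\sqrt n$ is the subject of the recent paper \cite{PMP}. The basic upper bounds in this range go back to Sidelnikov \cite{Sid}, Welch \cite{Wel} and Levenshtein \cite{Lev}.

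\begin{thm}\label{upper}
Let $n\geq 3$ and $t>0$.
\begin{enumerate}
\item If $t<1$, then
$$M(n,t)\leq \frac{n}{1-t^2}\qquad\text{and}\qquad A\Big(n,\frac{n-t\sqrt n}{2}\Big)\leq\frac{(\sqrt n+1)^3}{2(1-t)}.$$
\item If $t^2<3-2/n$, then
$$M(n,t)\leq\frac{n^3}{(3-t^2)n-2}.$$
\end{enumerate}
\end{thm}

These inequalities are the linear programming bounds given by the polynomials $x^2-t^2n$, $(x-t\sqrt n)(x+\sqrt n)^2$ and $x^2(x^2-t^2n)$ in $x=\la u,v\ra$. They show that a quadratic number of words is impossible for fixed $t<1$. Two classical families meet the bound in (2) asymptotically.

\begin{example}\label{kerdock} (Kerdock, \cite{Ker})
Let $n=2^m$, where $m\geq4$ is even. Then $M(n,1)\geq n^2/2$.
\end{example}

\begin{example}\label{gold} (Gold, \cite{Gold}; see \cite[Chapter 15]{MS})
Let $n=2^m$, where $m\geq 3$ is odd. Then $M(n,\sqrt2)\geq n^2$.
\end{example}

The Kerdock codes are built from nonsingular alternating forms on $\F_2^m$, which exist only for even $m$. Their $\Z_4$-linear description \cite{HKCSS} makes sense for odd $m$ as well, but it then gives $t=\sqrt2$ again. It is therefore natural to ask whether $t=1$ is the threshold for quadratic growth in all lengths, or only in lengths close to a power of $4$. As far as we know, this has been open even for the odd powers of $2$, where no family of quadratic size with a fixed $t<\sqrt 2$ was available. We show that the threshold is the same for all lengths.

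\begin{thm}\label{main}
For every $t>1$ there is a constant $c(t)>0$ such that $M(n,t)\geq c(t)n^2$ for all $n\geq1$.
\end{thm}

Although the codes are binary, they are constructed from fields of characteristic $3$. The words are indexed by the polynomials $ax^2+bx$ over $\F_q$, like the vectors in the complex mutually unbiased bases of Wootters and Fields \cite{WF}. Each value of such a polynomial is replaced by a binary block of bounded length. The sign of the quadratic Gauss sum then enters the inner product of two words, and this sign can be prescribed freely (Lemma~\ref{signs}). This reduces the problem to a finite one, which we solve with a signed union of cyclotomic classes of order $8$.

The last step rests on earlier ideas. Patterson and Wiedemann \cite{PW} used unions of cyclotomic classes to beat the factor $\sqrt2$ for a single Boolean function in an odd number of variables. Schmidt \cite{Sch} removed this factor asymptotically, by using the Davenport--Hasse theorem to control the argument of an index $2$ Gauss sum, and we use the same device. Choosing the classes so that only Gauss sums which can be evaluated survive is a technique found in \cite{FX}. Classes of order $8$ in $\F_{r^2}$, $r\equiv 3\pmod 8$, were used to construct Hadamard matrices in \cite{XXS,LMS}.

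\section{Character sums}

Every finite field below has characteristic $3$. Put $\omega=\exp(2\pi\sqrt{-1}/3)$. We write $\psi_q(x)=\omega^{\Tr_{q/3}(x)}$ for the canonical additive character of $\F_q$, and $\eta_q$ for its quadratic character, with $\eta_q(0)=0$. If $q$ is an odd power of $3$, then $\eta_q(-1)=-1$. Let $\delta(x)$ be $1$ if $x=0$, and $0$ otherwise.

For a nontrivial multiplicative character $\chi$ of $\F_q$, the {\em Gauss sum} $g(\chi)=\sum_{x\neq0}\chi(x)\psi_q(x)$ satisfies
\begin{equation}\label{gauss}
|g(\chi)|=\sqrt q,\qquad g(\chi^3)=g(\chi),\qquad g(\overline\chi)=\chi(-1)\overline{g(\chi)}.
\end{equation}
If $\chi'$ is the composition of $\chi$ with the norm from $\F_{q^k}$ to $\F_q$, then $g(\chi')=(-1)^{k-1}g(\chi)^k$ by the Davenport--Hasse theorem. Since $4=1$ in $\F_q$, we have
\begin{equation}\label{quad}
\sum_{x\in\F_q}\psi_q(ax^2+bx)=\eta_q(a)\,g(\eta_q)\,\psi_q(-b^2/a)\qquad(a\neq0).
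\end{equation}
We will also use the identity
\begin{equation}\label{jac}
\sum_{y\in\F_q}\eta_q(y+u)\eta_q(y+u')=q\,\delta(u-u')-1.
\end{equation}
All of these facts can be found in \cite[Chapter 5]{LN}. The one deeper tool that we need is the following case of Weil's estimates.

\begin{thm}\label{weil} {\em (\cite[Chapter II, Theorems 2C$'$ and 2G]{WS})}
Let $f\in\F_q[x]$ be squarefree of degree $e\geq1$, and let $P\in\F_q[x]$ have degree at most $2$. Then
$$\Big|\sum_{x\in\F_q}\eta_q(f(x))\Big|\leq(e-1)\sqrt q,\qquad
\Big|\sum_{x\in\F_q}\eta_q(f(x))\psi_q(P(x))\Big|\leq(e+1)\sqrt q.$$
\end{thm}

A consequence is that the quadratic character of a large field realizes every admissible pattern of signs on some subspace. The counting argument is the one used for Paley tournaments by Graham and Spencer \cite{GS}. A function $\sigma$ is called {\em odd} if $\sigma(-\lambda)=-\sigma(\lambda)$ for all $\lambda$.

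\begin{lemma}\label{signs}
Let $U$ be a finite vector space over $\F_3$, and let $\sigma:U\setminus\{0\}\to\{1,-1\}$ be odd. If $q$ is a sufficiently large odd power of $3$, then there is an injective $\F_3$-linear map $\iota:U\to\F_q$ such that $\eta_q(\iota(\lambda))=\sigma(\lambda)$ for all $\lambda\neq0$.
\end{lemma}

\begin{proof}
We use induction on $\dim U$, the case $U=0$ being trivial. Write $U=U'\oplus\F_3\mu$, put $m=|U'|$, and suppose that $\iota$ has been defined on $U'$. Consider the nonnegative function
$$\Pi(x)=\prod_{\lambda\in U'}\big(1+\sigma(\mu+\lambda)\,\eta_q(x+\iota(\lambda))\big),\qquad x\in\F_q.$$
Expanding the product and applying Theorem~\ref{weil}, we get $\sum_x\Pi(x)\geq q-m2^m\sqrt q$. The elements of $\iota(U')$ contribute at most $m2^m$ to this sum. So if $q$ is large, there is an $x\notin\iota(U')$ with $\Pi(x)>0$. For this $x$ we have $\eta_q(x+\iota(\lambda))=\sigma(\mu+\lambda)$ for all $\lambda\in U'$. Setting $\iota(\mu)=x$ gives an injective map with the required property on $\mu+U'$. The property on $-\mu+U'$ follows because $\sigma$ and $\eta_q$ are both odd.
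\end{proof}

\section{Cyclotomic classes of order eight}

In this section $r=3^k$ with $k$ odd, so that $r\equiv3\pmod 8$. Let $\gamma$ be a primitive element of $\F_{r^2}$, and let $C_\ell=\gamma^\ell\la\gamma^8\ra$, $\ell\in\Z/8\Z$, be the cyclotomic classes of order $8$. Define $\varphi:\F_{r^2}\to\{0,1,-1\}$ by
$$\varphi(\lambda)=\begin{cases}1,&\text{if }\lambda\in C_0\cup C_1,\\ -1,&\text{if }\lambda\in C_4\cup C_5,\\ 0,&\text{otherwise},\end{cases}$$
and let $T=C_0\cup C_1\cup C_4\cup C_5$ be its support. The generator $\gamma^{r+1}$ of $\F_r^*$ lies in $C_4$, and so does $-1$. Hence $\varphi$ is odd, and $T$ is a union of
$$K=\frac{r+1}{2}$$
cosets of $\F_r^*$. Note that $K$ is even. The subgroup $\la 3\ra$ has index $2$ in $(\Z/8\Z)^*$, and for this reason a single Gauss sum governs the Fourier transform
$$\widehat\varphi(\theta)=\sum_{\lambda\in\F_{r^2}}\varphi(\lambda)\psi_{r^2}(\lambda\theta).$$
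Throughout the paper we put $\beta=\arctan(1/\sqrt2)$.

\begin{lemma}\label{flat}
For every $\theta\in\F_{r^2}$ we have
$$|\widehat\varphi(\theta)|\leq r\Big(\frac{|\cos k\beta|}{\sqrt2}+|\sin k\beta|\Big).$$
Moreover, $\sin k\beta\to0$ along some increasing sequence of odd integers $k$.
\end{lemma}

\begin{proof}
Clearly $\widehat\varphi(0)=0$. Let $\zeta=\exp(2\pi\sqrt{-1}/8)$, and let $\chi$ be the character with $\chi(\gamma)=\zeta$. On $\F_{r^2}^*$ we have
$$\varphi=\frac14\sum_{j\in\{1,3,5,7\}}(1+\zeta^{-j})\chi^j.$$
Put $g=g(\chi)$. Since $\chi(-1)=-1$, (\ref{gauss}) gives $g(\chi^3)=g$ and $g(\chi^5)=g(\chi^7)=-\overline g$. Thus for $\theta\in C_\ell$,
$$\widehat\varphi(\theta)=gS_\ell-\overline{gS_\ell},\qquad\text{where}\quad S_\ell=\frac14\sum_{j\in\{1,3\}}(1+\zeta^{-j})\zeta^{-j\ell}.$$
Using $\zeta+\zeta^3=\sqrt{-2}$, we find that
$$4S_0=2-\sqrt{-2},\qquad 4S_1=4S_2=-\sqrt{-2},\qquad 4S_3=-2-\sqrt{-2},$$
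and $S_{\ell+4}=-S_\ell$. It follows that
\begin{equation}\label{reim}
|\widehat\varphi(\theta)|=2\,|{\rm Im}(gS_\ell)|\leq\frac{|{\rm Re}\,g|}{\sqrt2}+|{\rm Im}\,g|.
\end{equation}

It remains to compute $g$. Let $\gamma_0=1+z\in\F_9$, where $z^2=-1$. Then $\gamma_0$ is primitive, and $1,\gamma_0,\gamma_0^2,\gamma_0^3$ have traces $2,2,0,2$. So the Gauss sum of the character $\gamma_0\mapsto\zeta$ of $\F_9^*$ is
$$g_0=(\omega^2-\omega)(1+\zeta+\zeta^3)=\sqrt6-\sqrt{-3}=3\exp(-\beta\sqrt{-1}).$$
By (\ref{gauss}), every character of order $8$ of $\F_9^*$ has Gauss sum $g_0$ or $-\overline{g_0}$. The character $\chi$ is the composition of one of these with the norm from $\F_{r^2}=\F_{9^k}$ to $\F_9$. The Davenport--Hasse theorem now gives $|{\rm Re}\,g|=r|\cos k\beta|$ and $|{\rm Im}\,g|=r|\sin k\beta|$, and the inequality follows from (\ref{reim}).

Finally, $2\cos2\beta=2/3$ is not an algebraic integer, so $\beta/\pi$ is irrational. Hence the positive odd multiples of $\beta$ are dense modulo $\pi$.
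\end{proof}

When $\sin k\beta$ is small, the bound is close to $\sqrt{|T|}$, which is the least value allowed by Parseval's identity. The set $T$ has density about $1/2$, and it is this factor $2$ that will free us from lengths which are powers of $3$.

We next construct binary vectors whose inner products have their Fourier spectrum on $T\cup\{0\}$. Let $h=\eta_r+\delta$, a function from $\F_r$ to $\{1,-1\}$. By (\ref{jac}) and $\eta_r(-1)=-1$,
\begin{equation}\label{paley}
\sum_{y\in\F_r}h(y)=1,\qquad\sum_{y\in\F_r}h(y+u)h(y+u')=(r+1)\delta(u-u')-1.
\end{equation}
Let $\tau_1,\ldots,\tau_K$ be representatives of the cosets of $\F_r^*$ in $T$, and put
$$D=Kr=\frac{r(r+1)}2.$$
For $u\in\F_{r^2}$, define vectors $v(u)$ and $e$ in $\{1,-1\}^D$ by
$$v(u)_{(i,y)}=h\big(y+\Tr_{r^2/r}(\tau_iu)\big),\qquad e_{(i,y)}=(-1)^i\qquad(1\leq i\leq K,\ y\in\F_r).$$
Also define $w:\F_{r^2}\to\mathbb{R}$ by $w(0)=K/r$, $w(\lambda)=(r+1)/r$ for $\lambda\in T$, and $w(\lambda)=0$ otherwise.

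\begin{lemma}\label{gram}
For all $u,u'\in\F_{r^2}$ we have $\la v(u),e\ra=0$ and
$$\la v(u),v(u')\ra=\sum_{\lambda\in\F_{r^2}}w(\lambda)\psi_{r^2}\big(\lambda(u-u')\big).$$
\end{lemma}

\begin{proof}
By (\ref{paley}), $\la v(u),e\ra=\sum_{i=1}^K(-1)^i$, which is $0$ because $K$ is even. Again by (\ref{paley}),
\begin{align*}
\la v(u),v(u')\ra&=\sum_{i=1}^K\Big((r+1)\,\delta\big(\Tr_{r^2/r}(\tau_i(u-u'))\big)-1\Big)\\
&=\sum_{i=1}^K\Big(\frac1r+\frac{r+1}r\sum_{c\in\F_r^*}\psi_{r^2}\big(c\tau_i(u-u')\big)\Big).
\end{align*}
The elements $c\tau_i$ run through $T$ exactly once, so this is the asserted formula.
\end{proof}

\section{Codes of length $qsD^J$}

We keep the notation of Section 3. Let $J\geq2$ be an even integer, and let $s$ be an odd power of $3$. Put
$$U=\F_s\times(\F_{r^2})^J,$$
and write its elements as $u=(u_0,u_1,\ldots,u_J)$. We equip $U$ with the nondegenerate $\F_3$-bilinear form
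$$\lambda\cdot u=\Tr_{s/3}(\lambda_0u_0)+\sum_{i=1}^J\Tr_{r^2/3}(\lambda_iu_i).$$

We first define the blocks from which the words are assembled. For $u_0\in\F_s$, let $X(u_0)$ and $Z(u_0)$ be the vectors indexed by $y\in\F_s$ with entries $\eta_s(y+u_0)$ and $\delta(y+u_0)$, respectively. For $u\in U$ and $\xi\in\{1,-1\}$, set
$$B(u,\xi)=X(u_0)\otimes v(u_1)\otimes\cdots\otimes v(u_J)+\xi\,Z(u_0)\otimes e^{\otimes J}.$$
The supports of $X(u_0)$ and $Z(u_0)$ partition $\F_s$, so $B(u,\xi)\in\{1,-1\}^{sD^J}$. The second term only serves to fill the zero entries of the first. In the inner product of two blocks the mixed terms vanish, because $e$ is orthogonal to every $v(u_i)$. Hence (\ref{jac}) and Lemma~\ref{gram} give
\begin{equation}\label{block}
\la B(u,\xi),B(u',\xi')\ra=\sum_{\lambda\in U}W(\lambda)\,\omega^{\lambda\cdot(u-u')}+\xi\xi'D^J\delta(u_0-u_0'),
\end{equation}
where
$$W(\lambda)=\big(1-\delta(\lambda_0)\big)\prod_{i=1}^Jw(\lambda_i).$$
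Note that $W(0)=0$ and $W(-\lambda)=W(\lambda)$.

Next we choose signs. Suppose that $W(\lambda)\neq0$, and let $I=\{1\leq i\leq J:\lambda_i\neq0\}$. Then $\lambda_0\neq0$, and $\lambda_i\in T$ for $i\in I$. Define
\begin{equation}\label{sigma}
\sigma(\lambda)=\kappa_I(\lambda_0)\prod_{i\in I}\varphi(\lambda_i),\qquad
\kappa_I(\lambda_0)=\begin{cases}\eta_s(\lambda_0),&\text{if $|I|$ is even},\\ \eta_s(\lambda_0^2+1),&\text{if $|I|$ is odd}.\end{cases}
\end{equation}
Since $-1$ is a nonsquare in $\F_s$ and $\varphi$ is odd, we have $\sigma(\lambda)=\pm1$ and $\sigma(-\lambda)=-\sigma(\lambda)$ in both cases. Extend $\sigma$ in any way to an odd function from $U\setminus\{0\}$ to $\{1,-1\}$.

Now let $q>3$ be an odd power of $3$ which is large enough for Lemma~\ref{signs}, and let $\iota:U\to\F_q$ be the resulting map. Let $\pi:\F_q\to U$ be its adjoint, that is, the $\F_3$-linear map determined by
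\begin{equation}\label{adjoint}
\omega^{\lambda\cdot\pi(z)}=\psi_q(\iota(\lambda)z)\qquad(\lambda\in U,\ z\in\F_q).
\end{equation}
There are $(q^3-q)/3\geq q^2$ monic irreducible cubics over $\F_q$. So we can assign distinct monic irreducible cubics $f_P$ to the $q^2$ polynomials $P=ax^2+bx$ with $a,b\in\F_q$. The word $c_P$ is the concatenation
\begin{equation}\label{word}
c_P=\Big(B\big(\pi(P(x)),\ \eta_q(f_P(x))\big)\Big)_{x\in\F_q}\in\{1,-1\}^{qsD^J}.
\end{equation}

\begin{thm}\label{corr}
Let $R=(r+1)\big(|\cos k\beta|/\sqrt2+|\sin k\beta|\big)$. If $P\neq P'$, then
$$|\la c_P,c_{P'}\ra|\leq\sqrt{qs}\,\Big(R^J+4\big((R+1)^J-R^J\big)\Big)+7D^J\sqrt q.$$
\end{thm}

\begin{proof}
Write $P-P'=ax^2+bx$, where $(a,b)\neq(0,0)$. By (\ref{block}) and (\ref{adjoint}), we have $\la c_P,c_{P'}\ra=\Sigma_1+D^J\Sigma_2$, where
\begin{align*}
\Sigma_1&=\sum_{\lambda\in U\setminus\{0\}}W(\lambda)\sum_{x\in\F_q}\psi_q\big(\iota(\lambda)(ax^2+bx)\big),\\
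\Sigma_2&=\sum_{x\in\F_q}\eta_q\big(f_P(x)f_{P'}(x)\big)\,\delta\big(\pi(ax^2+bx)_0\big).
\end{align*}

We begin with $\Sigma_2$. Expanding $\delta$ in additive characters of $\F_s$ and using (\ref{adjoint}), we obtain
$$\Sigma_2=\frac1s\sum_{\lambda_0\in\F_s}\ \sum_{x\in\F_q}\eta_q\big(f_P(x)f_{P'}(x)\big)\,\psi_q\big(\iota(\lambda_0,0,\ldots,0)(ax^2+bx)\big).$$
The polynomial $f_Pf_{P'}$ is squarefree of degree $6$, so $|\Sigma_2|\leq7\sqrt q$ by Theorem~\ref{weil}.

We turn to $\Sigma_1$. If $a=0$, then every inner sum is $0$, because $b\neq0$ and $\iota$ is injective. Assume that $a\neq0$, and put $\theta=\pi(-b^2/a)\in U$. By (\ref{quad}), (\ref{adjoint}) and the choice of $\iota$, the inner sum equals
$$\eta_q(a)\,\eta_q(\iota(\lambda))\,g(\eta_q)\,\psi_q\big(-\iota(\lambda)b^2/a\big)=\eta_q(a)\,g(\eta_q)\,\sigma(\lambda)\,\omega^{\lambda\cdot\theta}.$$
We group the $\lambda$ with $W(\lambda)\neq0$ according to the set $I$ in (\ref{sigma}). For a fixed $I$ the sum factors, and we get
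$$\Sigma_1=\eta_q(a)g(\eta_q)\sum_{I\subseteq\{1,\ldots,J\}}E_I\,w(0)^{J-|I|}\prod_{i\in I}\Big(\frac{r+1}{r}\,\widehat\varphi(\theta_i)\Big),$$
where
$$E_I=\sum_{\lambda_0\in\F_s^*}\kappa_I(\lambda_0)\psi_s(\lambda_0\theta_0).$$
If $|I|$ is even, and in particular if $I=\{1,\ldots,J\}$, then $E_I=\eta_s(\theta_0)g(\eta_s)$, so $|E_I|\leq\sqrt s$. If $|I|$ is odd, then $|E_I|\leq3\sqrt s+1\leq4\sqrt s$ by Theorem~\ref{weil}. Also $0<w(0)\leq1$, and each factor in the product over $I$ has absolute value at most $R$ by Lemma~\ref{flat}. Therefore
$$|\Sigma_1|\leq\sqrt{qs}\,\Big(R^J+4\sum_{I\neq\{1,\ldots,J\}}R^{|I|}\Big)=\sqrt{qs}\,\Big(R^J+4\big((R+1)^J-R^J\big)\Big).$$
Adding the two estimates proves the theorem.
\end{proof}

The parameters can now be chosen one after another, in the order $J$, $r$, $s$, $q$.

\begin{corollary}\label{special}
Let $\eps>0$, and let $i$ be a positive integer. Then there is a positive integer
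$$L=3^{2j+1}\,4^{-i}\,\alpha,\qquad\text{with } j\in\Z \text{ and } 1\leq\alpha\leq1+\eps,$$
such that $M(qL,1+\eps)\geq q^2$ for all sufficiently large odd powers $q$ of $3$.
\end{corollary}

\begin{proof}
Take $J=2i$ and $L=sD^J$. By Theorem~\ref{corr},
\begin{equation}\label{normalized}
\frac{|\la c_P,c_{P'}\ra|}{\sqrt{qL}}\leq\Big(\frac R{\sqrt D}\Big)^J\Big(4\Big(1+\frac1R\Big)^J-3\Big)+7\sqrt{\frac{D^J}s},
\end{equation}
where
$$\frac R{\sqrt D}=\sqrt{1+\frac1r}\,\Big(|\cos k\beta|+\sqrt2\,|\sin k\beta|\Big).$$
Along the sequence of odd $k$ in Lemma~\ref{flat}, we have $R\to\infty$ and $R/\sqrt D\to1$. So we can fix $k$ such that the first term on the right of (\ref{normalized}) is at most $1+\eps/2$ and $\alpha=(1+1/r)^J\leq1+\eps$. We then fix $s$ so large that the second term is at most $\eps/2$. Now $L=sr^{2J}4^{-i}\alpha$, and $sr^{2J}$ is an odd power of $3$. For large $q$ we have $(1+\eps)\sqrt{qL}<qL$, so the $q^2$ words $c_P$ are distinct, and they form the required code.
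\end{proof}

\begin{example}
Let $k=5$ and $J=2$, so that $r=243$ and $D=243\cdot122$. From $(\sqrt2-\sqrt{-1})^5=-11\sqrt2-\sqrt{-1}$ we get $R=244\cdot12/\sqrt{243}$. The first term on the right of (\ref{normalized}) is less than $1.245$. Fixing a large $s$, we obtain a constant $c>0$ such that $M(n,5/4)\geq cn^2$ for all large $n$ of the form $122^2\cdot9^j$.
\end{example}

\section{Codes of arbitrary length}

The lengths in Corollary~\ref{special} come within a factor close to $1$ of every large integer. To fill the remaining coordinates we only need inner products of the right order of magnitude. For this we use quadratic character sequences, as in \cite{AGHP}.

\begin{lemma}\label{pad}
Let $n$ be sufficiently large, and let $0\leq m\leq n$. Then there are vectors $p_1,\ldots,p_{n^2}\in\{1,-1\}^m$, not necessarily distinct, such that
$$|\la p_\mu,p_\nu\ra|\leq62\sqrt m+3n^{1/3}\qquad(\mu\neq\nu).$$
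\end{lemma}

\begin{proof}
Using the ternary expansion of $m$, split the $m$ coordinates into blocks whose sizes are powers $Q\geq n^{1/3}$ of $3$, with at most two blocks of each size, and a remainder of fewer than $3n^{1/3}$ coordinates. On the remainder, let all entries be $1$.

Identify a block of size $Q$ with $\F_Q$. For large $n$ there are $(Q^7-Q)/7\geq n^2$ monic irreducible polynomials of degree $7$ over $\F_Q$. Choose distinct ones $f_1,\ldots,f_{n^2}$, and let $p_\mu$ have the entries $\eta_Q(f_\mu(x))$, $x\in\F_Q$, on this block. By Theorem~\ref{weil}, the block contributes at most $13\sqrt Q$ in absolute value to $\la p_\mu,p_\nu\ra$. All blocks together contribute at most $26\sqrt m/(1-3^{-1/2})\leq62\sqrt m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $0<\eps<1/4$ such that $1+\eps+62\sqrt{2\eps}<t$. Since $\log4/\log9$ is irrational, the positive multiples of $\log 4$ are dense modulo $\log9$. Hence there is an $i_0$ such that every real interval of length $\eps$ contains a number $j\log9-i\log4$ with $j\in\Z$ and $1\leq i\leq i_0$. For each such $i$, let
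$$L_i=3^{2j_i+1}4^{-i}\alpha_i$$
be the integer given by Corollary~\ref{special}, and let $L$ be the largest of $L_1,\ldots,L_{i_0}$. These numbers depend only on $t$.

Let $n$ be large. Choose $j\in\Z$ and $1\leq i\leq i_0$ with
$$n\exp(-2\eps)\leq9^j4^{-i}\leq n\exp(-\eps),$$
and put $q=3^{2(j-j_i)-1}$ and $n_0=qL_i=9^j4^{-i}\alpha_i$. Since $1\leq\alpha_i\leq1+\eps$, we have
$$(1-2\eps)n\leq n_0\leq n.$$
In particular $n/(2L)\leq q\leq n$, so $q$ is an odd power of $3$ which tends to infinity with $n$. Only finitely many values of $i$ occur. Thus for all large $n$, Corollary~\ref{special} provides $q^2$ words of length $n_0$ whose pairwise inner products are at most $(1+\eps)\sqrt n$ in absolute value.

Append to these words the vectors $p_1,\ldots,p_{q^2}$ of Lemma~\ref{pad}, with $m=n-n_0\leq2\eps n$. This gives $q^2$ distinct words of length $n$, and their pairwise inner products have absolute value at most
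$$\big(1+\eps+62\sqrt{2\eps}\big)\sqrt n+3n^{1/3}.$$
For large $n$ this is less than $t\sqrt n$. Therefore $M(n,t)\geq n^2/(4L^2)$ for all large $n$. As $M(n,t)\geq1$ for every $n$, a smaller constant covers the finitely many remaining lengths.
\end{proof}

Comparing with the upper bounds, we obtain the following three statements.

\begin{corollary}\label{order}
Let $1<t<\sqrt3$ be fixed. Then $M(n,t)=\Theta(n^2)$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with Theorem~\ref{upper}(2).
\end{proof}

\begin{corollary}\label{threshold}
Let $\rho>0$ be fixed. As $n\to\infty$, the number $A(n,n/2-\rho\sqrt n)$ is $O(n^{3/2})$ if $\rho<1/2$, and it is at least a positive constant times $n^2$ if $\rho>1/2$.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{upper}(1) with $t=2\rho$. The second follows from (\ref{AM}) and Theorem~\ref{main}.
\end{proof}

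\begin{corollary}\label{distance}
Let $N=N(n)$ satisfy $N/n^{3/2}\to\infty$ and $N/n^2\to0$. Then the largest minimum distance of a binary code of length $n$ with $N$ words is
$$\frac n2-\Big(\frac12+o(1)\Big)\sqrt n.$$
\end{corollary}

\begin{proof}
Fix $0<\rho_1<1/2<\rho_2$. By Corollary~\ref{threshold}, for all large $n$ we have
$$A(n,n/2-\rho_1\sqrt n)<N\leq A(n,n/2-\rho_2\sqrt n).$$
So the largest minimum distance lies between $n/2-\rho_2\sqrt n$ and $n/2-\rho_1\sqrt n$. Now let $\rho_1$ and $\rho_2$ tend to $1/2$.
\end{proof}

\begin{example}
Let $\eps>0$. There is an integer $\ell$, depending only on $\eps$, such that for every odd $m$ there is a binary code of length $2^m$ with at least $2^{2m-\ell}$ words and minimum distance at least $2^{m-1}-(1+\eps)2^{m/2-1}$. The codes in Example~\ref{gold} have minimum distance $2^{m-1}-\sqrt2\cdot2^{m/2-1}$. Thus, at the cost of a bounded number of information bits, the factor $\sqrt2$ which separates odd from even $m$ can be replaced by $1+\eps$.
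\end{example}

\section{Concluding Remarks}

We have determined, for all lengths, the distance at which binary codes reach quadratic size. The constant $c(t)$ given by the proof is very small, and it tends to $0$ as $t\to1$. The Kerdock codes have $n^2/2$ words at $t=1$, and we do not know whether $M(n,t)\geq(1/2-o(1))n^2$ for every fixed $t>1$. Our method also says nothing about the case $t=1$ itself, where divisibility conditions on $n$ may matter.

The codes (\ref{word}) have no evident linear structure over $\F_2$ or $\Z_4$. It would be interesting to know whether Theorem~\ref{main} holds for linear codes, or, when $n=2^m$ with $m$ odd, for unions of cosets of the first order Reed--Muller code. Finally, Corollary~\ref{threshold} gives only a lower bound when $\rho>1/2$. Without an upper bound on the distances, we do not know the order of growth of $A(n,n/2-\rho\sqrt n)$ for $1/2<\rho<1$.

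\end{document}
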